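# Necessary and sufficient conditions for a dynamical system to accept the normal shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newtonian dynamical systems accepting the normal shift are studied under the original definition of Boldin and Sharipov, in which the initial speed is not prescribed at any point. For smooth force fields and immersed hypersurfaces in dimension $n\ge3$ a necessary and sufficient condition is found, and the force fields satisfying it are described. For real analytic force fields the problem is also solved for germs of hypersurfaces ($n\ge2$) and for closed embedded hypersurfaces in $\mathbb R^n$ ($n\ge3$).

## 1. Introduction.

Dynamical systems accepting the normal shift were defined by Boldin and Sharipov in [1]. Like the geodesic flow, such a system can move any hypersurface so that it stays orthogonal to the trajectories. In [2] the weak and additional normality equations in $\mathbb R^n$ were derived as a sufficient condition for this property. Their Riemannian form is given in [3]. The authors of [3] point out that these equations are not necessary and that an equivalent condition seems difficult to obtain. They therefore replace the definition by *strong normality*, in which the initial speed at one point can be prescribed arbitrarily.

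The later theory concerns this stronger property. It is equivalent to the normality equations [4], [5]. For $n\ge3$ Sharipov found their general solution [5] and studied its globalization [6], [7].

Here we return to the original definition, for which no criterion appears to be known. We prove that for $n\ge3$, if every hypersurface has some initial speed giving a normal shift, then a single function $f$ on the ambient space, or on its universal cover, gives such a speed on all hypersurfaces. The normality equations are needed only along the trajectories that meet the set $|\mathbf v|=f$. This turns the sufficient condition of [2] into a necessary and sufficient one (Theorem 1). Theorems 2 and 3 treat analytic systems using much smaller classes of hypersurfaces. A classical prototype, with one curve in each direction and no speed to be chosen, is Kasner's converse of the Thomson–Tait theorem [8].

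Let $M$ be a connected Riemannian manifold of dimension $n\ge2$. The phase space $\mathcal P$ consists of the nonzero tangent vectors $\mathbf v$. We put $v=|\mathbf v|$ and $\mathbf N=\mathbf v/v$. Consider the system
$$
\dot r=\mathbf v,\qquad \nabla_t\mathbf v=\mathbf F(r,\mathbf v)\tag{1.1}
$$
with a force field smooth on $\mathcal P$. In this notation the general local solution of the normality equations for $n\ge3$, found in [5], is
$$
\mathbf F=\frac{h(W)}{W_v}\,\mathbf N-\frac v{W_v}\bigl(2\langle\nabla W,\mathbf N\rangle\mathbf N-\nabla W\bigr),\qquad W=W(p,v),\quad W_v\ne0.\tag{1.2}
$$

A *hypersurface* is an immersion of a connected $(n-1)$-manifold $S$ in $M$, together with a unit normal field $\mathbf n$. For a smooth positive function $\nu$ on $S$, let $r(t,s)$ be the trajectory leaving $s\in S$ with velocity $\nu(s)\mathbf n(s)$. Fix $T\in(0,\infty]$. Throughout, $t$ runs over those values with $|t|<T$ for which the trajectory in question exists. The following definitions come from [1] and [2]. The restriction to simply connected hypersurfaces is the convention of [3].

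**Definition 1.** The function $\nu$ gives a *normal shift* of $S$ if $\langle\dot r,\partial r/\partial s^i\rangle=0$ for all $t$, $s$ and $i$.

**Definition 2.** The system (1.1) *accepts the normal shift* if on every simply connected hypersurface some function $\nu$ gives a normal shift.

## 2. Normality conditions at a point of phase space.

We shall need the normality equations on sets that may have no interior, so we first describe them pointwise. A vector $X$ tangent to $\mathcal P$ is a pair $(\tau,\eta)$, where $\tau$ is the variation of the point and $\eta$ is the covariant variation of the velocity. Write $\delta_X\mathbf F=\nabla_\tau\mathbf F+\tilde\nabla_\eta\mathbf F$, where $\nabla$ and $\tilde\nabla$ are the spatial and velocity gradients. The system (1.1) is the vector field $\Phi=(\mathbf v,\mathbf F)$, with flow $\phi_t$. Put
$$
\theta_0(X)=\langle\mathbf v,\tau\rangle,\qquad\theta_1=L_\Phi\theta_0,\qquad\theta_2=L_\Phi\theta_1 .
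$$
Cartan's formula gives successively
$$
\begin{aligned}
d\theta_0(X,X')&=\langle\eta,\tau'\rangle-\langle\eta',\tau\rangle,\\
\theta_1(X)&=\langle\mathbf v,\eta\rangle+\langle\mathbf F,\tau\rangle,\\
d\theta_1(X,X')&=\langle\delta_X\mathbf F,\tau'\rangle-\langle\delta_{X'}\mathbf F,\tau\rangle,\\
\theta_2(X)&=\langle\delta_X\mathbf F,\mathbf v\rangle+2\langle\mathbf F,\eta\rangle+\langle\delta_\Phi\mathbf F,\tau\rangle .
\end{aligned}\tag{2.1}
$$
The function of deviation $\varphi_X(t)=\theta_0(d\phi_tX)$ satisfies
$$
\dot\varphi_X=\theta_1(d\phi_tX),\qquad\ddot\varphi_X=\theta_2(d\phi_tX).\tag{2.2}
$$

The distribution $D=\ker\theta_0\cap\ker\theta_1$ has rank $2n-2$. Its vectors are given by
$$
\tau\perp\mathbf N,\qquad\eta=\zeta-v^{-1}\langle\mathbf F,\tau\rangle\mathbf N,\qquad\zeta\perp\mathbf N.\tag{2.3}
$$
On $D$ we have
$$
d\theta_0=\langle\zeta,\tau'\rangle-\langle\zeta',\tau\rangle,\qquad
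d\theta_1=\sigma(\tau,\tau')+\langle K\zeta,\tau'\rangle-\langle K\zeta',\tau\rangle .\tag{2.4}
$$
Here $K\zeta$ is the projection of $\tilde\nabla_\zeta\mathbf F$ onto $\mathbf N^\perp$. The form $\sigma(\tau,\tau')$ is $\langle\nabla_\tau\mathbf F-v^{-1}\langle\mathbf F,\tau\rangle\tilde\nabla_{\mathbf N}\mathbf F,\tau'\rangle$ minus the same expression with $\tau$ and $\tau'$ exchanged.

By (2.1) and (2.3), the condition $\theta_2|_D=0$ means that for all $\tau\perp\mathbf N$
$$
\begin{aligned}
&\langle\tilde\nabla_\tau\mathbf F,\mathbf v\rangle+2\langle\mathbf F,\tau\rangle=0,\\
&\langle\nabla_\tau\mathbf F,\mathbf v\rangle+\langle\nabla_{\mathbf v}\mathbf F+\tilde\nabla_{\mathbf F}\mathbf F,\tau\rangle
=\langle\mathbf F,\tau\rangle\,\langle\tilde\nabla_{\mathbf N}\mathbf F+2v^{-1}\mathbf F,\mathbf N\rangle .
\end{aligned}\tag{2.5}
$$
The condition that $d\theta_1|_D=\lambda\,d\theta_0|_D$ for some number $\lambda$ means
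$$
\sigma=0,\qquad K=\lambda I .\tag{2.6}
$$
These are the *weak* and the *additional* normality equations, formulas (3.2) and (3.22) of [3]. Together we call them the *normality equations*.

For a symmetric operator $B$ on $\mathbf N^\perp$, let $\Pi_B\subset D$ be the plane $\zeta=B\tau$. Call this plane *admissible* if $d\theta_1$ vanishes on it and $\varphi_X\equiv0$ for all $X\in\Pi_B$.

Suppose $\nu$ gives a normal shift of $S$. By (2.2) the forms $\theta_0$ and $\theta_1$, and hence $d\theta_1$, vanish on the lift $s\mapsto\nu(s)\mathbf n(s)$. So the tangent plane of the lift is the plane $\Pi_B$ with $B\tau=\nu\nabla_\tau\mathbf n$, and it is admissible.

Now suppose that at some point $\Pi_B$ is admissible for an open set of operators $B$. These planes span $D$, so $\varphi_X\equiv0$ on $D$, and (2.5) follows from (2.2). For (2.6) we argue as in [3]. The identity
$$
\sigma(\tau,\tau')+\langle KB\tau,\tau'\rangle-\langle KB\tau',\tau\rangle=0
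$$
is affine in $B$, so it holds for all symmetric $B$. Taking $B=0$ gives $\sigma=0$, and taking $B=I$ shows that $K$ is symmetric. Then $K$ commutes with every symmetric operator and is scalar.

**Lemma 1.** *If the planes $\Pi_B\subset D_\xi$ are admissible for a nonempty open set of $B$, then $\varphi_X\equiv0$ for all $X\in D_\xi$, and the normality equations hold at $\xi$.*

Next let $\Sigma\subset\mathcal P$ be a submanifold of codimension one. Suppose that at its points $D\subset T\Sigma$ and $\varphi_X\equiv0$ for $X\in D$. By (2.2), for $\xi\in\Sigma$ the map $d\phi_t$ carries $D_\xi$ onto $D_{\phi_t\xi}$, and $\theta_2$ vanishes on the image. So $\Sigma'=\phi_t(\Sigma)$ satisfies $D\subset T\Sigma'$, and (2.5) holds on it.

Since $D$ has codimension one in $T\Sigma'$, the restrictions of $\theta_0$ and $\theta_1$ to $\Sigma'$ are proportional and do not vanish together. If the first vanished at a point, then near that point $\theta_0=\kappa\theta_1$ on $\Sigma'$, with $\kappa=0$ at the point itself. This would give $d\theta_0|_D=0$ there, contrary to (2.4). Hence $\theta_1=\lambda\theta_0$ on $\Sigma'$, and exterior differentiation gives (2.6). Since $\ker\theta_0=D\oplus\mathbb R\,\partial_v$, the radial field $\partial_v$ is transversal to $\Sigma'$.

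**Lemma 2.** *For such $\Sigma$ the normality equations hold on every $\phi_t(\Sigma)$. The tangent spaces of $\phi_t(\Sigma)$ contain $D$ and are transversal to $\partial_v$.*

## 3. Universal functions of initial speed.

Call a smooth positive function $f$ on $M$ *universal* if $\nu=f|_S$ gives a normal shift of every hypersurface $S$, simply connected or not. We now find the force fields having a given universal function. Let $\Sigma_f\subset\mathcal P$ be the set $v=f(p)$, and let $\mathcal O_f$ be the union of the sets $\phi_t(\Sigma_f)$. Put
$$
\mathbf F_f=f\,\bigl(2\langle\nabla f,\mathbf N\rangle\mathbf N-\nabla f\bigr).
$$
By (2.3), the inclusion $D\subset T\Sigma_f$ means that $\langle\mathbf F,\tau\rangle=-f\,df(\tau)$ for $\tau\perp\mathbf N$. Equivalently,
$$
\mathbf F=a\,\mathbf N+\mathbf F_f\quad\text{on }\Sigma_f,\tag{3.1}
$$
where necessarily $a=\Phi(v-f)$. So far $a$ may depend on both $p$ and $\mathbf N$.

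If $f$ is universal, all planes $\Pi_B$ at points of $\Sigma_f$ are admissible and tangent to $\Sigma_f$. Hence (3.1) holds. By Lemmas 1 and 2, the normality equations hold on $\mathcal O_f$.

Conversely, suppose (3.1) holds, and (2.5) holds on $\mathcal O_f$. Along each trajectory from $\Sigma_f$ we have $\theta_2=\alpha\theta_1+\beta\theta_0$ with smooth coefficients. Thus $\ddot\varphi_X=\alpha\dot\varphi_X+\beta\varphi_X$, and $\varphi_X\equiv0$ for $X\in D$. The lift of any hypersurface by $f$ is tangent to $T\Sigma_f\cap\ker\theta_0=D$. So $f$ is universal.

These conditions restrict $a$. For a section $X$ of $D$ we have
$$
\theta_0([\Phi,X])=-\theta_1(X)=0,\qquad\theta_1([\Phi,X])=-\theta_2(X).
$$
So $[\Phi,X]\in D\subset T\Sigma_f$ at points of $\Sigma_f$. Also $X(v-f)=\mu\cdot(v-f)$ for a smooth function $\mu$. Therefore on $\Sigma_f$
$$
Xa=\Phi X(v-f)=\mu a .\tag{3.2}
$$
For fields $X$ with $\tau=0$ we have $\mu=0$, so $a=a(p)$. Every regular curve in $M$ lifts to a curve in $\Sigma_f$ tangent to $D$, and along it (3.2) is a linear homogeneous equation. Hence $a$ vanishes either everywhere or nowhere.

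If (3.1) holds with $a\equiv0$, then $\Phi$ is tangent to $\Sigma_f$. By (2.1), $\theta_1=2\langle\nabla f,\mathbf N\rangle\theta_0$ on $T\Sigma_f$. The restriction of $\theta_2$ is then also a multiple of $\theta_0$. So (2.5) holds automatically on $\mathcal O_f=\Sigma_f$. The trajectories on $\Sigma_f$ are the unit speed geodesics of the metric $f^{-2}\langle\cdot,\cdot\rangle$.

If $f$ is universal and $a$ has no zeros, then $\Phi$ is transversal to $\Sigma_f$ and $\mathcal O_f$ is open. Near each point of $\mathcal O_f$, the time elapsed since a crossing of $\Sigma_f$ defines a smooth function $W$ with $\Phi W=1$. By Lemma 2, $dW$ vanishes on $D$ and $W_v\ne0$. So locally $W=W(p,v)$, and
$$
W_v\langle\mathbf F,\tau\rangle=v\langle\nabla W,\tau\rangle\quad(\tau\perp\mathbf N),\qquad
W_v\langle\mathbf F,\mathbf N\rangle+v\langle\nabla W,\mathbf N\rangle=1 .
$$
This is (1.2) with $h=1$.

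**Lemma 3.** *A function $f$ is universal if and only if one of the following conditions holds.*

**(I)** *$\mathbf F=\mathbf F_f+(v-f)\,\mathbf G$, where $\mathbf G(p,\mathbf v)$ is an arbitrary smooth field.*

**(II)** *Formula (3.1) holds with a nowhere vanishing function $a(p)$, and the equations (2.5) hold on $\mathcal O_f$.*

*In both cases all the normality equations hold on $\mathcal O_f$. In case (II) this set is open, and on it $\mathbf F$ is locally given by (1.2) with $h=1$.*

## 4. Transport of speed along strips.

A *strip* is a smooth regular curve $r(s)$ in $M$, defined on a compact interval, together with a smooth unit field $\mathbf N(s)\perp r'(s)$. By (2.3) the curve $(r,v\mathbf N)$ is tangent to $D$ exactly when
$$
v\,v'=-\langle\mathbf F(r,v\mathbf N),r'\rangle .\tag{4.1}
$$
A function $\nu$ giving a normal shift of $S$ satisfies (4.1), with $\mathbf N=\mathbf n$, along every regular curve on $S$.

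A *route* $\gamma$ is a finite sequence of strips, each starting at the point of $M$ where the preceding one ends. The vector $\mathbf N$ may jump at the junctions. Solving (4.1) with $v$ continuous and positive, we obtain the *transport* $h_\gamma$, which takes the initial speed to the final one. Solutions of a scalar equation do not cross. So $h_\gamma$ is continuous and increasing, and its domain is an open interval, possibly empty. The reversed route $\bar\gamma$ has transport $h_\gamma^{-1}$.

On $Q=M\times\mathbb R_+$ define $\mathbf b(p,v)$ as the mean of $nv^{-1}\langle\mathbf F(p,v\mathbf N),\mathbf N\rangle\mathbf N$ over all unit vectors $\mathbf N$. Following [5]–[7], consider the Pfaff system
$$
\partial f/\partial x^i=b_i(p,f).\tag{4.2}
$$
Put $H_i=\partial/\partial x^i+b_i\partial_v$ and $R_{ij}=H_ib_j-H_jb_i$, so that $[H_i,H_j]=R_{ij}\partial_v$.

In coordinates centred at a given point, let $V(s,y)$ solve $\partial_sV=y^jb_j(sy,V)$ with $V(0,y)=c$. We call $f_c(y)=V(1,y)$ the *radial function*. Its graph is swept by integral curves of the fields $y^jH_j$ with constant $y$. The quantities $w_i=\partial V/\partial y^i-s\,b_i(sy,V)$ satisfy
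$$
\partial_sw_i=y^j(\partial_vb_j)\,w_i+s\,y^jR_{ij},\qquad w_i|_{s=0}=0 .\tag{4.3}
$$
So $f_c$ solves (4.2) whenever all $R_{ij}$ vanish on its graph.

Now let $n\ge3$ and fix $p_0\in M$. Let $O(c)\subset Q$ consist of the points $(p,h_\gamma(c))$, where $\gamma$ runs over the routes from $p_0$ along which the transport of $c$ exists, and $p$ is the end of $\gamma$. Assume that the normality equations hold at $(p,v\mathbf N)$ for all $(p,v)\in O(c)$ and all $\mathbf N$. We show that $O(c)$ is an integral manifold of (4.2). When the equations hold on all of $\mathcal P$, formula (4.4) and the identity $R_{ij}=0$ below are due to Sharipov [5]. Here we have to obtain them on $O(c)$ alone.

Fix $(p,v)\in O(c)$ and regard $A=\langle\mathbf F,\mathbf N\rangle$ as a function on the unit sphere. The first equation (2.5) says that $\mathbf F=A\mathbf N-\operatorname{grad}A$. The equation $K=\lambda I$ then says that the spherical Hessian of $A$ is scalar. Hence $\mathbf Y=A\mathbf N+\operatorname{grad}A$ satisfies $d\mathbf Y=a\,d\mathbf N$ for some function $a$.

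Differentiating gives $da\wedge d\mathbf N=0$. Since $n-1\ge2$, the function $a$ is constant, and so is $\mathbf Y-a\mathbf N$. By the definition of $\mathbf b$, the latter constant is $v\mathbf b$. Thus
$$
\mathbf F=2A\mathbf N-\mathbf Y=a\mathbf N+v\bigl(2\langle\mathbf b,\mathbf N\rangle\mathbf N-\mathbf b\bigr).\tag{4.4}
$$

Solutions of (4.1) starting in $O(c)$ stay in $O(c)$. By (4.4) and uniqueness, they coincide with the solutions of $v'=\langle\mathbf b,r'\rangle$. In particular, $O(c)$ contains the graph of the radial function issued from any of its points.

By (4.4), the form $\omega=dv-b_i\,dx^i$ vanishes on $D$ at points over $O(c)$. Take $(p,v)\in O(c)$ and nonzero vectors $\tau,\tau'$ at $p$. They have a common unit normal $\mathbf N$, since $n\ge3$. Near $\xi=(p,v\mathbf N)$ choose sections $X,X'$ of $D$ which at $\xi$ have these components and $\zeta=\zeta'=0$.

The integral curves of $X$ and $X'$ through $\xi$ are lifted strips, so they stay over $O(c)$. Hence $X\omega(X')=X'\omega(X)=0$ at $\xi$. By (2.4) and (2.6), both $d\theta_0$ and $d\theta_1$ vanish on the pair $X,X'$ at $\xi$, so $[X,X']\in D_\xi$. Therefore
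$$
R_{ij}\tau^i\tau'^j=-d\omega(X,X')=\omega([X,X'])=0 .
$$
By (4.3), the radial functions issued from $O(c)$ solve (4.2). If the transport of $c$ exists along every route from $p_0$, these functions are defined on whole coordinate balls. Then $O(c)$, with their graphs as charts, is a connected covering of $M$.

**Lemma 4.** *Let $n\ge3$, and let the normality equations hold at all points of $\mathcal P$ over $O(c)$. Then (4.4) holds there. Through each point of $O(c)$ passes the graph of a local solution of (4.2), and transport from this graph follows it along all strips in its domain. If in addition $M$ is simply connected and $h_\gamma(c)$ exists for every route from $p_0$, then $O(c)$ is the graph of a solution defined on all of $M$.*

## 5. The test hypersurface and the criterion.

Let $n\ge3$ and let $M$ be simply connected. We show that Definition 2 forces the existence of a universal function. The method is to collect obstructions to all initial speeds on a single hypersurface.

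A *test* consists of a route $\gamma$ from $p_0$ to a point $p$ and a germ $S'$ of a hypersurface at $p$. For $v>0$ let $\Pi(S',v)$ be the plane $\Pi_B$ at $(p,v\mathbf n)$ with $B\tau=v\nabla_\tau\mathbf n$. The test *rejects* a number $c>0$ if

- **(a)** $h_\gamma(c)$ does not exist, or
- **(b)** $h_\gamma(c)$ exists and $\Pi(S',h_\gamma(c))$ is not admissible.

Inadmissibility of $\Pi(S',v)$ is an open condition on $v$. So (b) is an open condition on $c$.

Suppose some $c$ is rejected by no test. By Lemmas 1 and 4, $O(c)$ is the graph of a solution $f$ of (4.2), and (4.4) gives (3.1). The lift of any hypersurface by $f$ is then tangent to $D$, and Lemma 1 gives $\varphi_X\equiv0$ on it. So $f$ is universal.

It remains to show that if every $c$ is rejected by some test, then some simply connected hypersurface has no normal shift.

**Connectors.** Take two germs of strips at a point $p$, one leaving $p$ and one arriving at it. There is a strip of arbitrarily small length in $M$ that starts with the first germ and ends with the second. Indeed, the curves can be joined by a short regular loop. The normal field extends along it because the sphere $S^{n-2}$ of unit normals is connected.

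We call such a strip a *connector*. Inserting connectors at its junctions turns a route into a single strip. By (4.1), a connector at $p$ of length less than $\varepsilon$ changes the speed by $O(\varepsilon)$, however $\mathbf N$ varies. This estimate is uniform for speeds in a compact subset of $\mathbb R_+$.

**Fingers.** Fix an embedded hypersurface $\Delta:\{y\in\mathbb R^{n-1}:|y|<3\}\to M$ with $\Delta(0)=p_0$. Choose points $e_1,e_2,\dots$ of the sphere $|y|=1$ with pairwise disjoint neighbourhoods $V_1,V_2,\dots$ in that sphere. Let $\rho_k$ be the strip $\Delta(se_k)$, $0\le s\le2$, with the normal of $\Delta$.

A *$k$-finger* is a test whose route is a single strip $(r(s),\mathbf N(s))$, $0\le s\le\ell$, with $\ell>2$ and the following two properties. It begins with $\rho_k$, and its final arc lies on $S'$ with $\mathbf N=\mathbf n$.

Any test $(\gamma,S')$ yields $k$-fingers $(\gamma^\varepsilon_k,S')$. Take the route $\rho_k,\bar\rho_k,\gamma$ and insert connectors of length less than $\varepsilon$ at all junctions. Then add one more such connector at the end, so as to arrive along $S'$.

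**Assembling the fingers.** Suppose that at most one $k$-finger is given for each $k$. We thicken each to a band $\iota(s,w)$, $w\in\mathbb R^{n-2}$, with $\iota(s,0)=r(s)$. For $0<s\le2$ start from the map $\Delta(s\,e(w))$, where $e(w)$ is a chart in $V_k$ with $e(0)=e_k$. Near $s=\ell$ start from a parametrization of $S'$.

In both regions the vectors $E_a=\partial\iota/\partial w^a$ at $w=0$ complete $r'$ to a basis of $\mathbf N^\perp$. After changing the sign of $w^1$ at the far end if necessary, the two frames can be joined along the strip by frames with the same property. Patch the map $\exp_{r(s)}(w^aE_a(s))$ to the two given maps by a partition of unity in $s$, using normal coordinates at $r(s)$. Leave the given maps unchanged for $s\le3/2$ and near $s=\ell$.

This patching preserves the first derivatives at $w=0$. So for small $\delta_k$ we get an immersion of the band
$$
\tfrac12<s<\ell+\delta_k,\qquad|w|<\delta_k,
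$$
whose unit normal extends $\mathbf N$.

Glue the bands to the open ball $|y|<1$, identifying $(s,w)$ with $s\,e(w)$ for $s<1$. The glued parts of different bands are disjoint in the ball. A sequence in a glued part with $s\to1$ has no limit in the ball. Hence the result $S$ is a Hausdorff manifold with a countable base.

The ball, the bands and their overlaps are contractible, and any loop lies in the union of the ball and finitely many bands. So $S$ is a simply connected hypersurface. It contains the strip and the terminal germ of each finger. Therefore, *if $\nu$ gives a normal shift of $S$, its value at the centre of the ball is rejected by none of these fingers.*

**Choosing the fingers.** Assume that every $c>0$ is rejected by some test. We claim that every $c$ lies in a nondegenerate interval $J_c$ with the following property: for infinitely many $k$, some $k$-finger rejects all points of $J_c$.

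*Case 1: some test $(\gamma,S')$ rejects $c$ by (b).* Let $J_c$ be a compact interval around $c$ all of whose points this test rejects by (b). Fix $k$. We show that $(\gamma_k^\varepsilon,S')$ rejects all of $J_c$ for small $\varepsilon$. If not, there are $\varepsilon_j\to0$ and $c_j\to c'\in J_c$ such that the $j$-th finger does not reject $c_j$.

Let $I$ be the domain of $h_{\rho_k}$. Let $g_j$ be the transport along $\rho_k$, the first connector and $\bar\rho_k$. The function $g_j$ is increasing, and its domain and range lie in $I$. For each fixed $z\in I$, the value $g_j(z)$ exists for large $j$ and tends to $z$.

It follows that $g_j(c_j)\to c'$, even if $c'$ is an endpoint of $I$. Indeed, suppose $g_j(c_j)>c'+2\delta$ for some $\delta>0$ and infinitely many $j$. For large such $j$ the number $z=c'+\delta$ lies between $c_j$ and $g_j(c_j)$, so $z\in I$. Then $g_j(c_j)<g_j(z)\to z$, a contradiction. The lower bound is proved in the same way.

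By the estimate for connectors and continuous dependence, the speeds at the ends of the fingers tend to $h_\gamma(c')$. The plane $\Pi(S',h_\gamma(c'))$ is not admissible. So $c_j$ is rejected for large $j$, contrary to its choice.

*Case 2: no test rejects $c$ by (b).* By Lemma 1 we may apply Lemma 4 to $O(c)$. It shows that at a point of $O(c)$ all sufficiently short connectors leave the speed exactly unchanged.

Some test $(\gamma,S')$ rejects $c$ by (a). So for each $k$ the transport of $c$ along $\rho_k,\bar\rho_k,\gamma$ breaks down on one of the strips. For small $\varepsilon$, the transport along $\gamma_k^\varepsilon$ reaches that strip with the same speed, and breaks down too. Its domain is an interval not containing $c$, so it misses $(0,c]$ or $[c,\infty)$. One of these two sets is missed for infinitely many $k$, and we take it as $J_c$. The claim is proved.

Countably many of the intervals $J_c$ cover $\mathbb R_+$. Indeed, the union of their interiors has a countable subcover. Each remaining point is an endpoint of a component of that union, so there are only countably many such points.

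Assign distinct indices $k$ to the chosen intervals, one after another, and take the corresponding fingers. Together they reject every $c>0$. Hence the hypersurface assembled from them has no normal shift. With Lemma 3, this proves the main result.

**Theorem 1.** *Let $M$ be simply connected, $n\ge3$, and let $\mathbf F$ be smooth. The following conditions are equivalent.*

1. *The system (1.1) accepts the normal shift in the sense of Definition 2.*
2. *There is a smooth positive function $f$ on $M$ whose restriction gives a normal shift of every hypersurface.*
3. *There is a smooth positive function $f$ on $M$ such that either*
$$
\mathbf F=f\,\bigl(2\langle\nabla f,\mathbf N\rangle\mathbf N-\nabla f\bigr)+(v-f)\,\mathbf G\tag{5.1}
$$
*with an arbitrary smooth $\mathbf G$, or (3.1) holds with a nowhere vanishing $a(p)$ and the equations (2.5) hold on the open set $\mathcal O_f$.*

*In the second alternative $\mathbf F$ is locally given on $\mathcal O_f$ by (1.2) with $h=1$. Outside $\mathcal O_f$ it is subject to no condition other than smoothness.*

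In $\mathbb R^n$ it therefore makes no difference whether Definition 2 refers to all hypersurfaces or only to simply connected ones. For arbitrary $M$, simply connected hypersurfaces lift to the universal cover, and hypersurfaces of the cover project to $M$. So Theorem 1, applied to the cover, is the criterion for every connected $M$ with $n\ge3$.

Countably many families of fingers can be attached to the same ball. Using the families for $T=1,\frac12,\frac13,\dots$, we see that if Definition 2 holds with $T$ depending on $S$, it holds with one common $T$. We may also use the families for $\mathbf F(p,\mathbf v)$ and for the time-reversed field $\mathbf F(p,-\mathbf v)$, which has the same universal functions. This shows that allowing negative $\nu$ gives no new systems.

## 6. Analytic force fields.

In this section $M$, its metric and $\mathbf F$ are real analytic, and $n\ge2$. Hypersurfaces and the functions $\nu$ need only be smooth. The functions $\varphi_X(t)$ are analytic, so the value of $T$ plays no role.

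If the normality equations hold on a nonempty open set, they hold on all of the connected space $\mathcal P$. In that case every germ of a hypersurface has a normal shift [2], [3], [5]. Until Theorem 2 we assume that they do not hold identically.

Call the graph of a local function $f$ a *sheet* if $\mathbf F=\mathbf F_f$ on $\Sigma_f$. Let $Z\subset Q$ be the union of all sheets. We first describe $Z$ locally.

Take an analytic orthonormal frame. Consider the functions $R_{ij}$ and the components of
$$
\mathbf F(p,v\mathbf N)-v\bigl(2\langle\mathbf b,\mathbf N\rangle\mathbf N-\mathbf b\bigr),
$$
for all unit $\mathbf N$ with constant components in this frame. Let $Z'$ be the common zero set of these functions and all their iterated derivatives along the fields $H_i$.

On a sheet $\mathbf b=\nabla f$. So the fields $H_i$ and their brackets are tangent to the sheet, and the sheet lies in $Z'$. Conversely, by analyticity $Z'$ is invariant under the flows of the fields $y^jH_j$. So it contains the graphs of the radial functions issued from its points, and by (4.3) these graphs are sheets. Thus $Z=Z'$, and $Z$ is closed.

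The graphs of the radial functions $f_c$ fill a neighbourhood of a given point of $Q$. Each graph lies in $Z$ or is disjoint from it. The values $c$ of the first kind are the common zeros of analytic functions of one variable. They cannot fill an interval, since by Lemma 3 the normality equations would then hold on an open set. So they are isolated, and near each of its points $Z$ is a single analytic graph.

Now take analytic coordinates $(y,z)\in\mathbb R^{n-1}\times\mathbb R$ centred at $p_0$. Let $\mathcal U$ be the space of polynomials $u(y)$ of degree at most four with $u(0)=0$. Let $S_u$ be the germ at $p_0$ of the graph $z=u(y)$, with the upward normal. We prove the following statement:
$$
\begin{gathered}\text{for almost every }u\in\mathcal U,\text{ each }\nu\text{ giving a normal shift of }S_u\\ \text{satisfies }(p_0,\nu(p_0))\in Z.\end{gathered}\tag{6.1}
$$

Such a function $\nu$ is determined by $u$ and $c=\nu(p_0)$, through transport along rays in the variable $y$. For arbitrary $(u,c)$, this transport defines a function analytic in $(y,u,c)$ near $y=0$. The resulting shift is normal exactly when the Taylor coefficients of $\langle\dot r,\partial r/\partial y^i\rangle$ at $t=0$, $y=0$ all vanish. These coefficients are analytic functions $\psi_\alpha(u,c)$ on $\mathcal U\times\mathbb R_+$.

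Suppose (6.1) fails. Then there are a ball $\mathcal B\subset\mathcal U$ and an analytic function $c(u)$ on it with
$$
\psi_\alpha(u,c(u))\equiv0\ \text{ for all }\alpha,\qquad(p_0,c(u))\notin Z .\tag{6.2}
$$
If all $\psi_\alpha$ vanish identically, a constant $c$ will do. Otherwise take one of them, $\psi\not\equiv0$. For almost every $u$, each zero of $\psi(u,\cdot)$ is a simple zero of some $\partial_c^m\psi$, $m\ge0$. These zeros lie on countably many analytic graphs over balls. One graph contains common zeros with $(p_0,c)\notin Z$ over a set of positive measure. All $\psi_\alpha$ then vanish on that whole graph. Since $Z$ is closed, shrinking the ball gives (6.2).

We obtain functions $\nu(y,u)$ giving normal shifts. After shrinking again, they are defined for $u\in\mathcal B$ and $|y|<\delta$, and their graphs avoid $Z$. For $y\ne0$ and $m\le3$, the map
$$
j^m:(y,u)\mapsto\text{the $m$-jet of $u$ at $y$}
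$$
is a submersion. Indeed, a cubic polynomial can be made to vanish at $0$ without changing its 3-jet at $y$, by adding a multiple of $l^4$. Here $l$ is an affine function with $l(y)=0\ne l(0)$.

Suppose that $(j^2,\nu)$ is a submersion at some point. The 1-jet and $\nu$ determine a point of $\mathcal P$, and the second derivatives then determine $B$ by an affine bijection. So Lemma 1 applies on an open subset of $\mathcal P$. This contradicts our assumption.

Hence locally $\nu=w(j^2u)$ for some function $w$. By (4.1), $\partial\nu/\partial y^i$ is a function of $j^1u$ and $\nu$. The chain rule for $w$ contains the term $w^{jk}u_{ijk}$, where $w^{jk}$ is the symmetric derivative of $w$ with respect to $u_{jk}$.

Since $j^3$ is a submersion, the third derivatives vary freely at a fixed 2-jet. Varying them by multiples of $e_ie_je_k$ gives $w^{jk}e_je_k=0$ for all $e$, so $w^{jk}=0$. Thus locally $\nu=w(j^1u)$. Varying the second derivatives in the same way shows that $w$ does not depend on the first derivatives either. So $\nu=f(p)$ on an open set of pairs $(y,u)$.

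The corresponding lifts fill an open part $\Sigma$ of $\Sigma_f$. At each point of $\Sigma$ their tangent planes $\Pi_B$ realize an open set of $B$. By Lemmas 1 and 2, the normality equations hold on all $\phi_t(\Sigma)$. These sets cannot fill an open set, so $\Phi$ is tangent to $\Sigma$.

By (3.1), $\mathbf F=\mathbf F_f$ on $\Sigma$. By analyticity in $\mathbf N$, this holds for all directions. So the graph of $f$ is a sheet, contrary to the fact that the graphs of $\nu$ avoid $Z$. This proves (6.1). On the other hand, by Lemma 3 a sheet over $p_0$ gives a normal shift of every germ at $p_0$.

**Theorem 2.** *Let the system be analytic and $n\ge2$. Every germ of a hypersurface at $p_0$ has a normal shift if and only if at least one of the following conditions holds:*

1. *the normality equations hold on all of $\mathcal P$;*
2. *over a neighbourhood of $p_0$ the force field has the form (5.1) with analytic $f>0$ and $\mathbf G$.*

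*If neither holds, then for almost every $u\in\mathcal U$ the germ $S_u$ has no normal shift.*

We pass to embedded hypersurfaces. Let $M=\mathbb R^n$, $n\ge3$, with any analytic metric, and let $p_0=0$. Assume that every embedded hypersurface which is closed as a subset and diffeomorphic to $\mathbb R^{n-1}$ has a normal shift.

If the normality equations do not hold identically, put $Y=Z$ and call its components *leaves*. If they do, put $Y=Q$. By Lemma 4 the system (4.2) then defines an analytic foliation of $Q$, and we use its leaves. By Haefliger's theorem [9], an analytic foliation of codimension one on a simply connected manifold has no closed transversal, so its leaves are closed embedded submanifolds.

In both cases, each leaf is a closed connected submanifold of codimension one in $Q\cong\mathbb R^{n+1}$, transversal to $\partial_v$. It separates $Q$ into a lower and an upper component, with $\partial_v$ pointing into the upper one. So it meets each vertical line $\{q\}\times\mathbb R_+$ at most once. Thus the leaf $L_c$ through a point $(0,c)\in Y$ is a graph over an open set $U_c\ni0$.

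We show that some $U_c$ is all of $\mathbb R^n$. Suppose not. Then for each $c$ with $(0,c)\in Y$, some vertical line lies entirely below $L_c$ or entirely above it. Let $E^+$ and $E^-$ be the sets of $c$ for which the first and the second possibility occur. If the line over $q$ lies below $L_c$, then $q\notin U_{c'}$ for all $c'\ge c$, because for $c'>c$ the leaf $L_{c'}$ lies above $L_c$.

If $E^+\ne\emptyset$, choose a nonincreasing sequence $c_k\in E^+$ such that every element of $E^+$ is at least some $c_k$. Choose $q_k$ whose vertical line lies below $L_{c_k}$. For each $c\in E^+$ we have $q_k\notin U_c$ for all large $k$.

After passing to a subsequence, either $|q_k|\to\infty$ or $q_k\to q$. In the second case the single point $q$ lies outside all the open sets $U_c$, $c\in E^+$. Treating $E^-$ in the same way, we obtain a set $C\subset\mathbb R^n\setminus\{0\}$ which has no accumulation points in $\mathbb R^n$ and is contained in no $U_c$.

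Choose $u$ as in (6.1) if the normality equations do not hold identically, and $u=0$ otherwise. There is a closed embedded hypersurface $S\cong\mathbb R^{n-1}$ that contains $C$ and has the germ $S_u$ at $0$. To construct it, apply a diffeomorphism of $\mathbb R^n$, fixing $0$, after which $S_u$ is the germ of a hyperplane and the points of $C$ have distinct norms. Then take the image of that hyperplane under $x\mapsto\Theta(|x|)x$. Here $\Theta$ is a smooth path in $SO(n)$, equal to the identity near $0$, and chosen so that the image passes through $C$.

Let $\nu$ give a normal shift of $S$, and put $c=\nu(0)$. Then $(0,c)\in Y$. The set of $s\in S$ with $(s,\nu(s))\in L_c$ is closed, because $L_c$ is closed. It is open by uniqueness for (4.1), which the function defining $L_c$ also satisfies. Hence $C\subset S\subset U_c$, a contradiction.

So some leaf is the graph of an analytic function on all of $\mathbb R^n$. By Section 3 this function is universal.

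**Theorem 3.** *Let the system be analytic on $\mathbb R^n$, $n\ge3$. The following conditions are equivalent.*

1. *Every closed embedded hypersurface diffeomorphic to $\mathbb R^{n-1}$ has a normal shift.*
2. *Every hypersurface has a normal shift.*
3. *There is a positive analytic function $f$ on $\mathbb R^n$ such that either $\mathbf F$ has the form (5.1) with analytic $\mathbf G$, or the normality equations hold identically and $f$ solves (4.2).*

## 7. Examples.

All examples are in Euclidean space $\mathbb R^n$, $n\ge3$, and $\mathbf e$ denotes the first basis vector.

Both alternatives of Theorem 1 occur. The field $\mathbf F=(v^2-1)\mathbf e$ satisfies (I) with $f=1$, although it violates the first equation (2.5) on an open dense set. The field $\mathbf F=\mathbf N$ satisfies (II) with any constant $f$. It satisfies (I) for no $f$, because $\mathbf F_f$ is even in $\mathbf N$.

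The global solvability of (4.2) cannot be omitted from Theorem 3. The field $\mathbf F=v(\mathbf e-2\langle\mathbf e,\mathbf N\rangle\mathbf N)$ is (1.2) with $W=v+x^1$ and $h=0$, so it satisfies the normality equations. On the hyperplane $x^2=0$, equation (4.1) forces $\nu=\text{const}-x^1$, which is not everywhere positive. Thus the sufficiency theorem of [2] has to be understood locally on $S$.

Analyticity cannot be omitted from Theorem 3, and immersed hypersurfaces cannot be replaced by embedded ones in Theorem 1. To see this, choose balls with centres $p_k$ and radii $\varepsilon_k$, $k\ge1$, forming a base of the topology. Take a smooth function $\chi$ with values in $[1,3]$, equal to $1$ on $[0,\frac12]$ and to $3$ on $[1,\infty)$. Put
$$
\varrho_k=(x-p_k)/\varepsilon_k,\qquad f_k=4^k\chi(|\varrho_k|).
$$
Choose a smooth field $\mathbf b(x,v)$ equal to $\nabla f_k(x)$ for $4^k\le v\le3\cdot4^k$. Let $\mathbf F_0=v(2\langle\mathbf b,\mathbf N\rangle\mathbf N-\mathbf b)$. This field satisfies (I) for every $f_k$. It also satisfies the first equation (2.5) everywhere, as substitution shows.

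On $\Sigma_{f_k}$, rotational symmetry makes $|\varrho_k\wedge\mathbf N|/\chi(|\varrho_k|)$ a first integral. It is at most $\frac13$ where $|\varrho_k|=1$. So the set $A_k\subset\Sigma_{f_k}$ on which $|\varrho_k|<1$ and this integral exceeds $\frac13$ is invariant. It is also nonempty and relatively open. Hence $E=\bigcup_k(\Sigma_{f_k}\setminus A_k)$ is closed and invariant.

Take a smooth function $\mu\ge0$ on $\mathcal P$ whose zero set is $E$, and put
$$
\mathbf F=\mathbf F_0+\mu\,\bigl(\mathbf e-\langle\mathbf e,\mathbf N\rangle\mathbf N\bigr).
$$
An embedded hypersurface is nowhere dense, so it misses one of the balls, say the $k$-th. Its lift by $f_k$ lies in $E$, where the trajectories of $\mathbf F$ and $\mathbf F_0$ coincide. Therefore every embedded hypersurface has a normal shift.

The first equation (2.5) for $\mathbf F$ reads $\mu\langle\mathbf e,\tau\rangle=0$ for $\tau\perp\mathbf N$. So a universal function $f$ would have $\Sigma_f\subset E$. By connectedness $f=f_k$ for some $k$, which is impossible because $A_k\ne\emptyset$. By Theorem 1, some immersed hypersurface has no normal shift.

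For smooth force fields, testing only germs or only embedded hypersurfaces thus leads to larger classes of systems. Those classes, and the global problem for $n=2$, are not characterized here.

## References

1. A. Yu. Boldin, R. A. Sharipov, *Dynamical systems accepting the normal shift*, Theor. Math. Phys. **97** (1993), no. 3, 386–395 (Russian); arXiv:chao-dyn/9403003.
2. A. Yu. Boldin, R. A. Sharipov, *Multidimensional dynamical systems accepting the normal shift*, arXiv:patt-sol/9404001.
3. A. Yu. Boldin, A. A. Bronnikov, V. V. Dmitrieva, R. A. Sharipov, *Complete normality conditions for the dynamical systems on Riemannian manifolds*, arXiv:astro-ph/9405049.
4. R. A. Sharipov, *Dynamical systems accepting the normal shift*, arXiv:solv-int/9404002.
5. R. A. Sharipov, *Newtonian normal shift in multidimensional Riemannian geometry*, arXiv:math/0006125.
6. R. A. Sharipov, *First problem of globalization in the theory of dynamical systems admitting the normal shift of hypersurfaces*, arXiv:math/0101150.
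7. R. A. Sharipov, *Second problem of globalization in the theory of dynamical systems admitting the normal shift of hypersurfaces*, arXiv:math/0102141.
8. E. Kasner, *The theorem of Thomson and Tait and natural families of trajectories*, Trans. Amer. Math. Soc. **11** (1910), 121–140.
9. A. Haefliger, *Structures feuilletées et cohomologie à valeur dans un faisceau de groupoïdes*, Comment. Math. Helv. **32** (1958), 248–329.
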